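\documentclass[article,aps]{revtex4}

\usepackage{amsmath}
\newcommand{\ket}[1]{\left|#1\right\rangle}

\begin{document}

\title{Self-routing orbital angular momentum networks with one beamsplitter per user}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A photon can carry its destination address in its orbital angular momentum and be delivered by a passive interferometer. We ask how many beamsplitters this takes and find that the answer is one per user. First we give a resonant ring which connects two equal groups of users, $N$ in all, without error and with exactly $N$ beamsplitters. We then build an exact star network, where everyone can reach everyone else, with $N+O(\sqrt{N})$ beamsplitters, or with $(1+\delta)N$ beamsplitters and winding numbers of order $N\log N$. Finally, we prove that neither task can be done with fewer than $N-2$ beamsplitters, even if we allow loops, arbitrary mode converters and any success probability above one half. For two groups, loops are essential: feed-forward circuits need $3N/2-O(\log N)$ beamsplitters.
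\end{abstract}
\maketitle

\section{Quantum networks and their cost}
A network with many users must let them share lines and must take each message to its destination. When the messages are photonic qubits, both tasks have to be done without reading the data. One solution is to write the address in the orbital angular momentum, OAM, of each photon and let a passive interferometer act on it. In this paper, we study how small that interferometer can be.

Garcia-Escartin and Chamorro-Posada proposed three systems of this kind \cite{GC12}: a multiplexer, a two-sided network where each of $D$ left users can exchange qubits with each of $D$ right users, and a star network where any user can reach any other. All three are based on the OAM beamsplitter, OAMBS, of Zou and Mathis \cite{ZM05}. With triangular multiports \cite{RZB94}, a $D$-path OAMBS has $D(D-1)$ beamsplitters. Fast Fourier multiports \cite{TJS96,BB07} lower this to $D\log_2 D$ when $D$ is a power of two. Related sorters, networks and path-OAM gates appear in \cite{SWJ12,Ion16,KGD20}.

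Sorters with a single input are cheaper. The cascade of Leach \emph{et al.} separates $D$ modes with $2(D-1)$ beamsplitters \cite{LPB02}, and Wang \emph{et al.} have studied cascades with other moduli \cite{WCY16}. Suciu \emph{et al.} connect two groups of users through two sorters of coprime sizes, with addresses given by the Chinese remainder theorem \cite{SBI23}. If the sorters are cascades, this takes at least about two beamsplitters per user and a quadratic range of OAM values. Their fully connected network uses a complete multiport sorter and circulators. On the side of lower bounds, counting parameters shows that a mesh which splits one beam into an arbitrary $D$-path state needs $D-1$ tunable interferometers \cite{BMP26}. That argument does not apply to a network which only has to reach a finite list of destinations.

We give networks with one beamsplitter per user and prove they are optimal, up to two beamsplitters in the two-sided case and to leading order for the star and the multiplexer. Table \ref{costs} compares them with the previous designs. The constructions use the optical elements of \cite{GC12}, but arrange them in closed loops.

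\begin{table}[ht]
\caption{Exact self-routing for $N$ users in total. In the two-sided case $N=2D$. The constant $\delta>0$ is arbitrary. A star network also serves as a two-sided network.\label{costs}}
\begin{ruledtabular}
\begin{tabular}{llll}
Network & Design & Beamsplitters & Winding numbers\\
\hline
Two-sided & OAMBS \cite{GC12} & $D(D-1)$ & $O(N)$\\
 & OAMBS with fast multiports & $D\log_2 D$ & $O(N)$\\
 & Coprime sorters \cite{SBI23} built as cascades & at least $2N-4$ & $O(N^2)$\\
 & Section \ref{twosided} & $N$ & $\exp O(N^2\log N)$\\
\hline
Star & OAMBS \cite{GC12} & $N(N-1)$ & $O(N)$\\
 & OAMBS with fast multiports & $N\log_2 N$ & $O(N)$\\
 & Section \ref{star} & $(1+\delta)N$ & $O(N\log N)$\\
 & Section \ref{star} & $N+O(\sqrt N)$ & $\exp O(\sqrt N\log N)$\\
\hline
Both & Lower bound, Section \ref{bound} & $N-2$ & any
\end{tabular}
\end{ruledtabular}
\end{table}

\section{OAM toolbox}
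We write $\ket{\ell}$ for a photon with winding number $\ell$, measured with respect to its direction of propagation \cite{ABS92}. A mirror takes $\ket{\ell}$ to $\ket{-\ell}$. It is convenient to group the elements so that these sign changes cancel.

A beamsplitter with an extra mirror at each end of one of its two straight-through paths reflects every photon an even number of times. It then preserves $\ell$ and acts on the paths with a $2\times 2$ unitary matrix (see also \cite{WCY16}). The mirrors which fold our paths likewise come in pairs.

A Dove prism turned by $\alpha/2$ acts as $D_\alpha\ket{\ell}=e^{-i\alpha\ell}\ket{-\ell}$ in one direction and as $D_{-\alpha}$ in the other \cite{GC12}. A prism $D_{-\alpha}$ followed by a mirror is therefore a \emph{rotator},
\begin{equation}
R_\alpha\ket{\ell}=e^{i\alpha\ell}\ket{\ell},
\end{equation}
with the same action in both directions.

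A hologram of charge $t$ takes $\ket{\ell}$ to $\ket{\ell+t}$ in the forward direction and $\ket{\ell+t}$ to $\ket{\ell}$ in the backward direction. A reflective hologram of charge $\kappa$ sends $\ket{\ell}$ back as $\ket{\kappa-\ell}$. We also use fixed phase shifters.

All these elements are reciprocal. If a setup takes $\ket{\ell}$ at port $a$ to $\ket{\ell'}$ at port $b$, it takes $\ket{\ell'}$ at $b$ to $\ket{\ell}$ at $a$ with the same amplitude.

\section{Information encoding}
Each user is attached to one port, which serves both to send and to receive. We write $\ket{\ell}_a$ for a photon at port $a$. The address is the winding number and the data is a polarization qubit. As in \cite{GC12}, the elements of our networks are ideal and insensitive to polarization, so we leave the qubit out of the notation. We also assume that the paths contain relay optics which image each element onto the next.

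We call a network \emph{exact} if, for every required pair of sender and receiver, there is a winding number which takes the photon from one to the other with probability one. By linearity, exact networks also carry entangled qubits, simultaneous messages and superpositions of destinations.

\section{The OAM ring}
\label{ring}
Our central element is a ring resonator with several OAM dependent couplers. It combines three known ideas: a resonator with two equal couplers transmits perfectly \cite{Yar00}, a Mach-Zehnder interferometer can serve as a variable coupler \cite{CSL07}, and Dove prisms make a ring cavity sensitive to OAM \cite{LZD15}. What we add is a choice of angles with which the winding number alone opens any chosen pair of couplers by exactly the same amount and keeps all the others exactly closed.

Coupler $n$ is an interferometer of the type in \cite{LPB02}. It has two balanced beamsplitters and rotators $R_{\alpha_n}$ and $R_{-\alpha_n}$ in its arms. For a winding number $\ell$, its matrix in either direction is
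\begin{equation}
\frac{1}{2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}
\begin{pmatrix}e^{i\alpha_n\ell}&0\\0&e^{-i\alpha_n\ell}\end{pmatrix}
\begin{pmatrix}1&1\\1&-1\end{pmatrix}
=\begin{pmatrix}\cos\alpha_n\ell& i\sin\alpha_n\ell\\ i\sin\alpha_n\ell&\cos\alpha_n\ell\end{pmatrix}.
\label{coupler}
\end{equation}
We join the first paths of all the couplers, one after another, in a closed loop. The second path of coupler $n$ ends in two external ports, $a_n$ and $b_n$. Light from $a_n$ crosses the coupler clockwise and light from $b_n$ crosses it counterclockwise. The loop is self-imaging \cite{Arn69} and each stretch between couplers adds a phase which is a multiple of $2\pi$.

Take any list of pairs of distinct couplers that we want to connect. We give each pair $\{n,m\}$ its own odd prime $q_{nm}=q_{mn}$ and set
\begin{equation}
\alpha_n=\sum_{m}\frac{2\pi}{q_{nm}},
\label{angles}
\end{equation}
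where the sum runs over the listed partners of $n$. We say $\ell$ \emph{selects} the pair $\{n,m\}$ if it is divisible by all the primes except $q_{nm}$, and not by $q_{nm}$. If $Q$ is the product of the primes, this property depends only on $\ell$ modulo $Q$, and $\ell=Q/q_{nm}$ is an example.

Suppose $\ell$ selects $\{n,m\}$. Every term in Equation (\ref{angles}) contributes a multiple of $2\pi$ to the phases, except those with $q_{nm}$. All the couplers other than $n$ and $m$ have the identity matrix. Couplers $n$ and $m$ have the same angle $\phi=2\pi\ell/q_{nm}$, and $\sin\phi\neq0$ because $q_{nm}$ is odd and does not divide $\ell$.

Let a unit amplitude enter at $a_n$. We call $x$ and $y$ the clockwise amplitudes in the loop just before and just after coupler $n$. Couplers $n$ and $m$ impose
\begin{equation}
y=x\cos\phi+i\sin\phi,\qquad x=y\cos\phi,
\label{steady}
\end{equation}
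with the unique solution $y=i/\sin\phi$, $x=i\cos\phi/\sin\phi$. The amplitude which leaves at $b_n$ is $ix\sin\phi+\cos\phi=0$ and the amplitude at $b_m$ is $iy\sin\phi=-1$. The same calculation holds with $n$ and $m$ exchanged, and in the counterclockwise direction. The evolution is
\begin{equation}
\ket{\ell}_{a_n}\longleftrightarrow-\ket{\ell}_{b_m},\qquad
\ket{\ell}_{a_m}\longleftrightarrow-\ket{\ell}_{b_n}.
\label{ringev}
\end{equation}

Equation (\ref{ringev}) is exact on resonance, but the resonance need not be sharp. If a round trip adds a phase $\theta$, the second relation in (\ref{steady}) becomes $x=e^{i\theta}y\cos\phi$ and the photon arrives with probability
\begin{equation}
\frac{\sin^4\phi}{|1-e^{i\theta}\cos^2\phi|^2}\geq\left(\frac{1-\cos^2\phi}{1+\cos^2\phi}\right)^2\geq1-4\cos^2\phi .
\label{detuning}
\end{equation}
By the Chinese remainder theorem, there is a selecting $\ell$ which is congruent modulo $q_{nm}$ to the integer closest to $q_{nm}/4$. For this address, $|\cos\phi|=\sin\frac{\pi}{2q_{nm}}$ and the probability is at least $1-\pi^2/q_{nm}^2$ for every $\theta$. With large primes, the error is small even if the length of the loop is not stabilized.

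\section{OAM multiplexing}
\label{mux}
The ring gives a multiplexer, MUX, in which two sets of users share the same beamsplitters. We take couplers $0,1,\ldots,J$ and list only the pairs $\{0,k\}$, with primes $q_1,\ldots,q_J$. Let $Q=q_1\cdots q_J$ and $r_k=Q/q_k$. Equation (\ref{ringev}) becomes
\begin{equation}
\ket{\ell}_{a_k}\longleftrightarrow-\ket{\ell}_{b_0},\qquad
\ket{\ell}_{b_k}\longleftrightarrow-\ket{\ell}_{a_0}\qquad\text{for }\ell\equiv r_k\pmod Q.
\label{ringmux}
\end{equation}
The $J$ users at the $a_k$ ports share the line $b_0$ and the $J$ users at the $b_k$ ports share the line $a_0$. This \emph{ring MUX} serves $2J$ users with $2J+2$ beamsplitters and is its own demultiplexer.

To interconnect the lines we need three standard blocks, which we describe in our conventions. The first is the $K$-path OAMBS \cite{ZM05}. It has two Fourier multiports and, between them, a rotator $R_{-2\pi t/K}$ in path $t$. The amplitude to go from port $n$ to port $h$ is $\frac1K\sum_{t=0}^{K-1}e^{2\pi i t(n+h-\ell)/K}$, so that, in either direction,
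\begin{equation}
\ket{\ell}_n\rightarrow\ket{\ell}_{(\ell-n)\bmod K}.
\label{oambs}
\end{equation}
It needs at most $K(K-1)$ beamsplitters \cite{RZB94}, and $K\log_2K$ if $K$ is a power of two \cite{TJS96,BB07}.

The second is a \emph{sorter} modulo a prime power $P=p^s$. It connects a trunk to $P$ branches and takes $\ket{\ell}$ from the trunk to branch $\ell\bmod P$, or back, with amplitude one. We build it as a tree, like the binary cascade of \cite{LPB02}. A node at depth $j$ receives the winding numbers in one class $\ell\equiv h \pmod{p^j}$. The node is a $p$-path OAMBS entered at port 0 and modified so that a rotator and a phase shifter give path $t$ the phase $e^{-2\pi i t(\ell-h)/p^{j+1}}$. By the sum above, the photon leaves at port $(\ell-h)/p^j \bmod p$, which fixes $\ell$ modulo $p^{j+1}$. The tree has $(P-1)/(p-1)$ nodes and at most $p(P-1)$ beamsplitters.

The third is a \emph{shifter} modulo $P$, which sorts, shifts and merges, much like the cyclic gates of \cite{SKF16}. We join the branches of two sorters and place a hologram of charge $t(h)$ in branch $h$. If all the charges are multiples of $P$, the second sorter collects every photon in its trunk. The shifter takes $\ket{\ell}$ to $\ket{\ell+t(\ell\bmod P)}$ in the forward direction and to $\ket{\ell-t(\ell\bmod P)}$ in the backward direction. It has at most $2p(P-1)$ beamsplitters.

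\section{Self-routing networks}

\subsection{Simple ring self-routing}
\label{twosided}
One ring is enough to connect left users $L_0,\ldots,L_{D-1}$ to right users $R_0,\ldots,R_{D-1}$. We take $D$ couplers, list all the pairs, and attach $L_n$ to $a_n$ and $R_n$ to $b_n$. For $m\neq n$, Equation (\ref{ringev}) shows that the address $\ell=Q/q_{nm}$ connects $L_n$ and $R_m$ in both directions. For $\ell=0$ every coupler has the identity matrix and the photon goes straight between $L_n$ and $R_n$.

\emph{There is an exact two-sided network for $N=2D$ users made of $N$ balanced beamsplitters, $N$ Dove prisms and mirrors.}

For instance, with $D=3$ we can take $q_{01}=3$, $q_{02}=5$ and $q_{12}=7$. The addresses are 35, 21 and 15. For $\ell=35$, couplers 0 and 1 have the angle $4\pi/3$ and coupler 2 is closed.

This network has two shortcomings. Users on the same side cannot reach each other, and the addresses grow like a product of $D(D-1)/2$ primes. The next design removes both for a small extra cost.

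\subsection{OAM star network}
\label{star}
\emph{For any $N\geq4$ and any integer $J$ with $1\leq J\leq\sqrt N$, there is an exact star network for $N$ users with}
\begin{equation}
N+O(N/J)\ \text{ beamsplitters and winding numbers }\ |\ell|\leq (J+1)^{O(J)}N\log N .
\label{starcost}
\end{equation}
The implied constants are absolute. A large fixed $J$ gives $(1+\delta)N$ beamsplitters and $|\ell|=O(N\log N)$ for large $N$. With $J=\lfloor\sqrt{\log_2 N}\rfloor$ we have $(1+o(1))N$ beamsplitters and $|\ell|\leq N^{1+o(1)}$. With $J=\lfloor\sqrt N\rfloor$ we have $N+O(\sqrt N)$ beamsplitters.

The network has four levels. At the first level, the users are attached to $\lceil N/(2J)\rceil$ identical ring MUXs, built with the first $J$ primes greater than 11. This leaves $G\leq N/J+2$ lines.

At the second level, we merge the lines into trunks. Let $W$ be the smallest power of 3 with $W\geq J+\log_2N$, and let $K\geq 2$ be the smallest power of 2 with $KW\geq G$. We take $K$ sorters modulo $W$ and attach each line to a different branch. A user is now identified by a triple $(n,w,k)$, which gives the trunk $0\leq n<K$, the branch $0\leq w<W$ and the coupler $1\leq k\leq J$.

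At the third level, each trunk goes through three shifters. Their moduli are $P_1$, the smallest power of 5 above $2W$, and $P_2$ and $P_3$, the smallest powers of 7 and of 11 above $2J$. The six factors of
\begin{equation}
M=K\,W\,Q\,P_1P_2P_3
\end{equation}
are pairwise coprime, so we can choose charges in $[0,M)$ with
\begin{align}
t_1(h)&\equiv-h\!\!\pmod W, & t_1(h)&\equiv0\!\!\pmod{M/W}, & &1\leq h\leq W,\label{t1}\\
t_2(h)=t_3(h)&\equiv-r_h\!\!\pmod Q, & t_2(h)=t_3(h)&\equiv0\!\!\pmod{M/Q}, & &1\leq h\leq J.\label{t2}
\end{align}
The remaining branches of the shifters have no hologram.

The fourth level is a small star of the kind proposed in \cite{GC12}. The trunks enter a $K$-path OAMBS whose far ports end in reflective holograms. The charge at port $h$ is the integer $\kappa_h$ in $[0,M)$ with $\kappa_h\equiv h\pmod K$ and $\kappa_h\equiv0\pmod{M/K}$.

Suppose user $(n,w,k)$ has a qubit for user $(n',w',k')$. Let $g$ be the number in $\{1,\ldots,W\}$ congruent to $w+w'$ modulo $W$. The sender chooses the address $\ell$ in $[0,M)$ with the residues in the first row of
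\begin{equation}
\begin{array}{c|cccccc}
\text{modulus}&\ Q\ &\ W\ &\ K\ &\ P_1\ &\ P_2\ &\ P_3\ \\ \hline
\ell& r_k& w&-n'& g& k& k'\\
\ell+T& -r_{k'}& -w'&-n'& g& k& k'\\
\ell'& r_{k'}& w'& h+n'&-g&-k&-k'
\end{array}
\label{residues}
\end{equation}
The other rows follow the photon through the network.

Since $\ell\equiv r_k\pmod Q$, the ring MUX puts the photon in the line of the sender. Since $\ell\equiv w\pmod W$, the sorter takes it to trunk $n$. All the charges $t_j(h)$ are multiples of $P_1P_2P_3$, so no shifter changes the branch chosen in the others. Together they add $T=t_1(g)+t_2(k)+t_3(k')$, and Equations (\ref{t1}) and (\ref{t2}) give the second row of (\ref{residues}). The OAMBS sends the photon to a single far port $h$, from which it returns with $\ell'=\kappa_h-\ell-T$. This is the third row.

By Equation (\ref{oambs}), the returning photon enters trunk $(\ell'-h)\bmod K=n'$. In the shifters it takes the branches $P_1-g>W$, $P_2-k>J$ and $P_3-k'>J$. These have no hologram and $\ell'$ does not change. The sorter sends the photon to branch $w'$ and, as $\ell'\equiv r_{k'}\pmod Q$, the ring MUX delivers it at coupler $k'$. The two signs from Equation (\ref{ringmux}) cancel and
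\begin{equation}
\ket{\ell}_{(n,w,k)}\rightarrow\ket{\ell'}_{(n',w',k')}.
\end{equation}
Each block passes all the light from one port to one other port. The field in the network is thus the sum of the fields of these successive passages, including when a block is visited twice.

It remains to count. The rings have $(J+1)G\leq N+N/J+2J+2$ beamsplitters. We have $P_1\leq10W$, $P_2\leq14J$, $P_3\leq22J$ and $J\leq W$, so the sorter and the shifters of each trunk have $O(W)$ beamsplitters. The choice of $K$ gives $KW\leq2\max(G,W)$ and $K\leq N$, so the OAMBS has $K\log_2K\leq KW$ beamsplitters. For $J\leq\sqrt N$, the numbers $J$, $G$ and $W<3(J+\log_2N)$ are all $O(N/J)$. The total is $N+O(N/J)$.

Along the route, $|\ell|<4M$, and $M=O\big((N/J)\,W J^2Q\big)=O(J^2Q\,N\log N)$. By Chebyshev's estimate, the primes we use are $O(J\log(J+1))$, so $Q\leq(J+1)^{O(J)}$. This proves (\ref{starcost}).

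The same network is a $D\times1$ MUX with $D+O(\sqrt D)$ beamsplitters. We treat the common line as one more user and let everybody address it. The evolution is unitary, so photons from different users reach the line with different winding numbers. A second copy, crossed in reverse, separates them.

\section{The minimum number of beamsplitters}

\subsection{General networks}
\label{bound}
For the lower bound we allow much more than our toolbox. A beamsplitter can be crossed in two directions and we count each direction as a separate \emph{junction}. A junction has two inputs and two outputs, which it couples with a fixed $2\times2$ unitary matrix. The matrix is arbitrary, but is the same for every internal state of the photon. A network with $B$ beamsplitters has $2B$ junctions.

The junctions are wired by directed \emph{links}. A link starts at a junction output or at a network input, and ends at a junction input or at a network output. Unused ports count as inputs and outputs. Any wiring is allowed, including loops, mirrors which return the light and ideal circulators. Each link can apply any linear operator which does not increase the norm of the internal state. This covers Dove prisms, holograms, filters, losses and arbitrary mode converters. A \emph{transmission} is a stationary solution of the resulting equations with a normalized state at one input and vacuum at all the others.

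\emph{Suppose there are $N$ transmissions, each from one of $k$ given inputs, which reach $N$ different outputs with probabilities $P_j>1/2$, $j=1,\ldots,N$. Then the number $V$ of junctions which can be reached from those inputs by following links satisfies}
\begin{equation}
V\geq2(N-k).
\label{count}
\end{equation}

The junctions which cannot be reached get light only from one another. By energy conservation they deliver none to the rest of the network, and we can ignore them. From now on, we only consider the links and junctions which can be reached. There are $V_1$ \emph{forks}, with one such incoming link, and $V_2$ \emph{mixers}, with two. We will show that each of these numbers is at least $N-k$.

For the forks, we count the links in two ways. By their starting points there are $k+2V_1+2V_2$ links. By their end points there are $V_1+2V_2+E$, where $E\geq N$ is the number of outputs reached. Therefore $V_1=E-k\geq N-k$.

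For the mixers, we follow the optical power. In transmission $j$, let $p_e^j$ be the power at the start of link $e$, $u_e^j$ the power at its end and $\lambda_e^j=p_e^j-u_e^j\geq0$ the loss. Let $\Lambda_j=\sum_e\lambda_e^j$ and let $X_j$ be the power which reaches the wrong outputs, so that $P_j+X_j+\Lambda_j=1$.

We mark the $k$ input links and one outgoing link of every mixer. Suppose $k+V_2<N$. Then there are real numbers $\gamma_1,\ldots,\gamma_N$, not all zero, such that
\begin{equation}
p_e=\sum_j\gamma_j\,p_e^j
\end{equation}
vanishes on all the marked links. We define $u_e$ and $\lambda_e$ with the same coefficients. These combinations can be negative, but they obey every linear relation common to all the transmissions.

A fork has vacuum at one input and divides the power from its incoming link $e$ in a fixed ratio. Its outgoing links $f$ and $f'$ have $p_f=\tau u_e$ and $p_{f'}=(1-\tau)u_e$, with $0\leq\tau\leq1$, so $|p_f|+|p_{f'}|=|u_e|$. At a mixer, energy conservation gives $p_f+p_{f'}=u_e+u_{e'}$. One of the terms on the left is zero, so $|p_f|+|p_{f'}|\leq|u_e|+|u_{e'}|$. We add these relations over all the junctions. As $p_e=0$ on the input links,
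\begin{equation}
\sum_e|p_e|\leq\sum_{e\text{ ends at a junction}}|u_e| .
\end{equation}
Together with $|u_e|\leq|p_e|+|\lambda_e|$, this gives
\begin{equation}
\sum_{e\text{ ends at an output}}|u_e|\leq\sum_e|\lambda_e|\leq\sum_j|\gamma_j|\Lambda_j .
\label{upper}
\end{equation}
On the other hand, if $e$ ends at the destination of transmission $j$, then $|u_e|\geq|\gamma_j|P_j-\sum_{i\neq j}|\gamma_i|u_e^i$. Adding over the $N$ destinations,
\begin{equation}
\sum_{e\text{ ends at an output}}|u_e|\geq\sum_j|\gamma_j|(P_j-X_j).
\label{lower}
\end{equation}
Equations (\ref{upper}) and (\ref{lower}) imply $\sum_j|\gamma_j|(2P_j-1)\leq0$, which is impossible. Hence $V_2\geq N-k$, and (\ref{count}) is proved.

In each of our tasks, there are two users who between them must reach all $N$ users. In the two-sided network they are $L_0$ and $R_0$. In the star, any two will do. In a MUX which also works in reverse, they are the common line and any one of the $D$ users, with $N=D+1$. Equation (\ref{count}) with $k=2$ gives $2B\geq2(N-2)$.

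\emph{Any two-sided network, star network or reversible MUX for $N$ users in which every connection succeeds with probability above one half has}
\begin{equation}
B\geq N-2 .
\label{main}
\end{equation}
The bound is attained for $N=4$, where a parity sorter \cite{LPB02} is a two-sided network with two beamsplitters.

With $k=1$, Equation (\ref{count}) also shows that the $2(D-1)$ beamsplitters of the cascade in \cite{LPB02} are the minimum for a $D$-output sorter which uses each beamsplitter in one direction. The proof never requires the link operators to be the same in different transmissions. Both bounds therefore hold as well for active networks made of fixed beamsplitters and tunable phase shifters.

\subsection{Feed-forward networks}
The usual linear optics circuits, including the OAMBS, are \emph{feed-forward}. Light from the left users sees only one junction of each beamsplitter, and these junctions can be ordered so that every link between them goes from an earlier to a later one. This restriction has a cost.

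\emph{A feed-forward network in which each of $D\geq2$ left users reaches each of $D$ right users with probability above one half has}
\begin{equation}
B\geq3(D-1)-\lfloor\log_2D\rfloor .
\label{ff}
\end{equation}

We count the junctions which are of no use to one of the senders, an idea familiar from the gossip problem \cite{BS72}. Start from a graph with the $D$ left users as isolated points and add the junctions in order, each with its links from users and earlier junctions. We call a connected component a cluster if it contains a left user. At first there are $D$ clusters. At the end there is only one, because every left user reaches $R_0$. A new junction has two incoming links and can merge at most two clusters. There are thus exactly $D-1$ merging junctions, and they form the inner nodes of a binary tree whose leaves are the users.

Some leaf $L_n$ of this tree has at most $\lfloor\log_2D\rfloor$ ancestors. If a merging junction can be reached from $L_n$, then $L_n$ is in one of the two clusters it merges and the junction is an ancestor of $L_n$. So at least $D-1-\lfloor\log_2D\rfloor$ junctions cannot be reached from $L_n$. By Equation (\ref{count}) with $k=1$, at least $2(D-1)$ can. Adding the two numbers gives (\ref{ff}).

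For every $D\geq6$, the ring of Section \ref{twosided} has fewer beamsplitters than any feed-forward network for the same task, whatever addresses and mode converters that network uses.

\section{Summary and further possibilities}
We have shown that OAM self-routing costs one beamsplitter per user. The smallest exact two-sided network has between $N-2$ and $N$ beamsplitters. The smallest exact star network, and the smallest reversible multiplexer, have between $N-2$ and $N+O(\sqrt N)$. We can come within any fixed fraction of the optimum with winding numbers of order $N\log N$, a logarithmic factor above the $N-1$ different addresses that each user of a star needs.

These results fix the resource count, but the networks are not near-term experimental proposals. The addresses of the single ring become impractical beyond a few users. The constants in (\ref{starcost}) are large, and for a small star the design of \cite{GC12} remains the better choice. The rings must be self-imaging, and they are exact only on resonance, with the error elsewhere bounded by Equation (\ref{detuning}). Our lower bounds concern networks in which beams are divided and combined by mode independent beamsplitters. They do not cover polarizing beamsplitters or devices that separate the modes in space by other means, such as log-polar sorters \cite{BLC10} and multi-plane converters \cite{FRC19}.

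We leave three questions open. The first is whether the last two beamsplitters of the two-sided network can be saved for $D\geq3$. The second is whether the toolbox allows a star with $N+O(1)$ beamsplitters. The third is the exact price of giving up loops, for which Equation (\ref{ff}) is only a lower bound.

\end{document}
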